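\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\bC{{\mathbb C}}\def\bB{{\mathbb B}}\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cX{{\mathcal X}}
\def\m{\setminus}\def\Sing{{\rm Sing}\,}\def\pr{{\rm pr}}\def\Int{{\rm int}\,}

\begin{document}

\title[Atypical values in four variables]{Atypical values of complex polynomials in four variables and an undecidability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a regular value of a polynomial $\bC^4\to\bC$ is atypical. From any finitely presented group $\Gamma$ and any $\gamma\in H_2(\Gamma;\bZ)$ we construct a polynomial in four variables for which $0$ is typical if and only if the order of $\gamma$ is finite and prime to $6$. Hence no decidable regularity condition at infinity characterizes the bifurcation set once the fibres have complex dimension at least three. We also obtain atypical values which are invisible to the fundamental group and to all local systems of finite rank.
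\end{abstract}

\maketitle

\section{Introduction}

A non-constant polynomial $f:\bC^n\to\bC$ is a fibre bundle outside a smallest finite set $B(f)$, its \emph{bifurcation set}. Besides the critical values, this set may contain regular values at which part of the topology of the fibre escapes to infinity \cite{Br}. The basic problem of the subject is to recognize these values.

For $n=2$ they are the values where the Euler characteristic of the fibre jumps, by Suzuki \cite{Su} and H\`a--L\^e \cite{HL}. There are similar criteria for isolated singularities at infinity \cite{Pa,ST} and for mappings whose fibres are curves \cite{JT1}. For recent work on fibres of higher dimension, see \cite{JT2,MM}. In general one has upper estimates, which come from regularity conditions at infinity \cite{NZ,Ra,KOS}. Dias, Ruas and Tib\u ar \cite{DRT} identified several of these conditions with $t$-regularity, and proved that
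\[ B(f)\subset f(\Sing f)\cup S(f)\subset f(\Sing f)\cup K_\infty(f), \]
where $S(f)$ is the set of asymptotic $\rho_E$-nonregular values and $K_\infty(f)$ that of asymptotic critical values. Both estimates are computable by quantifier elimination, see also \cite{JK}. One would like to sharpen them into an equality.

We show that this cannot be done effectively, already in four variables. Theorem \ref{t:main} turns a class $\gamma\in H_2(\Gamma;\bZ)$ of a finitely presented group into a polynomial $f:\bC^4\to\bC$, with $0$ as a regular value, such that $0\notin B(f)$ exactly when the order of $\gamma$ is finite and prime to $6$. It follows that the bifurcation set of polynomial mappings $\bC^n\to\bC^p$ is not computable for any fixed $n,p$ with $n-p\ge3$ (Corollary \ref{c:undec}). Moreover, it is not detected by fundamental groups, finite covers or twisted Betti numbers (Corollary \ref{c:invisible}). For functions, the only number of variables covered neither by this result nor by \cite{Su,HL} is $n=3$, which we do not treat.

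The proof follows this synopsis:
\[
(\Gamma,\gamma)\ \overset{\S\ref{s:arr}}{\rightsquigarrow}\
\begin{array}{c}\text{lines in the}\\ \text{complex ball}\end{array}
\ \overset{\S\ref{s:hyp}}{\rightsquigarrow}\
\begin{array}{c}\bC^*\text{-invariant}\\ \text{hypersurface}\end{array}
\ \overset{\S\ref{s:cusp}}{\rightsquigarrow}\ f:\bC^4\to\bC .
\]
Several ideas come from elsewhere. Corr\^ea and Koll\'ar \cite{CK} cancelled the vanishing homology of a cusp by twisting it with its symmetry of order six along an elliptic curve. We twist along a $\bC^*$-orbit whose homotopy class we control, and send this orbit to infinity by an affine modification, cf.\ \cite{KZ}. The criterion in \S\ref{s:crit} adapts the $h$-cobordism method of L\^e and Ramanujam \cite{LR} and engulfing for submersions, cf.\ \cite{Me}. Totally geodesic divisors are a known source of unusual fundamental groups \cite{To,StT}. The algorithmic intractability of $H_2(\Gamma)$ goes back to Gordon \cite{Go}.

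\section{Atypical values and a homotopy criterion}\label{s:crit}

\subsection{Definitions and statements}

\begin{definition}\cite{DRT}
A value $t_0$ of a polynomial mapping $f$ is \emph{typical} if $f$ is a topologically trivial fibration over some ball centred at $t_0$. The other values are \emph{atypical} and form the set $B(f)$.
\end{definition}

Let $0$ be a regular value of $f:\bC^n\to\bC$ and put $F_t=f^{-1}(t)$. Take $R$ larger than all critical values of $\|x\|$ on $F_0$. Let $D$ be a disc around $0$ so small that all $F_t$, $t\in D$, are smooth and transversal to $\{\|x\|=R\}$, and that $f$ is a $C^\infty$ bundle over $D^*=D\m\{0\}$. Then
\[ \cM=f^{-1}(D)\cap\{\|x\|\le R\} \]
is a trivial bundle over $D$. Its fibres $M_t$ have the homotopy type of $F_0$.

In algorithmic statements, the coefficients of polynomials are complex algebraic numbers, each given by a minimal polynomial and an isolating rectangle. For a finite presentation $\Gamma=E/N$, with $E$ free, we put $\hat\Gamma=E/[E,N]$. By Hopf's formula, $H_2(\Gamma;\bZ)$ is the central subgroup $(N\cap[E,E])/[E,N]$ of $\hat\Gamma$, so its elements are given by words.

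\begin{theorem}\label{t:main}
There is an algorithm which, given a finite presentation of a group $\Gamma$ and a class $\gamma\in H_2(\Gamma;\bZ)$, produces a polynomial $f:\bC^4\to\bC$ with algebraic coefficients, having $0$ as a regular value, such that
\[ 0\notin B(f)\iff \text{the order of $\gamma$ is finite and prime to $6$.} \]
The same holds with $C^\infty$ triviality in place of topological triviality.
\end{theorem}

\begin{corollary}\label{c:undec}
Fix $p\ge1$ and $n\ge p+3$. Among the polynomial mappings $\bC^n\to\bC^p$ with algebraic coefficients and regular value $0$, those for which $0$ is atypical do not form a recursively enumerable set. In particular, no algorithm decides whether $0\in B(f)$.
\end{corollary}

\begin{corollary}\label{c:invisible}
There is a polynomial $f:\bC^4\to\bC$ with an atypical regular value $0$ such that, for all $t\in D$, the map $F_0\simeq M_t\subset F_t$ induces isomorphisms on the fundamental group, on the integral homology of all finite covers, and on the homology of all local systems of finite dimensional vector spaces.
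\end{corollary}

\subsection{The criterion}

\begin{proposition}\label{p:crit}
Let $n\ge4$ and let $F_0$ be connected. The following are equivalent:
\begin{enumerate}
\item[(a)] $0$ is typical.
\item[(b)] $M_t\subset F_t$ is a homotopy equivalence for all small $t\neq0$.
\item[(c)] $f$ is $C^\infty$ trivial over a neighbourhood of $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(c)$\Rightarrow$(a) is clear.

(a)$\Rightarrow$(b). After shrinking $D$, each $F_t\subset f^{-1}(D)$ is a homotopy equivalence. So are $M_0\subset F_0$ and $M_t\subset\cM$. Hence so are $\cM\subset f^{-1}(D)$ and $M_t\subset F_t$.

(b)$\Rightarrow$(c). Fix $t\ne0$ and let $V=F_t\cap\{R\le\|x\|\le R'\}$, with $R'$ so large that the rest of the end of $F_t$ is a collar. Let $\partial_+$ be the outer boundary of $V$. A small Morse perturbation of $\|x\|^2$ on $F_t$ has indices $\le n-1$. Thus the pairs $(M_t,\partial M_t)$, $(V,\partial_+)$ and $(M_t\cup V,\partial_+)$ are built from cells of dimension $\ge n-1\ge3$. With (b), this shows that $\partial M_t$, $V$ and $\partial_+$ are connected and have the same fundamental group as $F_t$. By excision in the universal cover and duality, $V$ is an $h$-cobordism. Its dimension is at least $6$, so $V\m\partial_+\cong\partial M_t\times[0,\infty)$ by Stallings' theorem \cite{Sta}. Therefore every $F_t$, including $F_0$, carries a vector field $X_t$ which points inward along $\partial M_t$ and whose flow brings every point into $\Int M_t$.

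Let $D'\subset D$ be a closed disc around $0$ and let $K\subset f^{-1}(D')$ be compact. We claim that some fibre-preserving diffeomorphism sends $K$ into $\Int\cM$. We use flows of compactly supported vertical fields which nowhere point outward along $\partial\cM$; these map $\Int\cM$ into itself. First cut off $X_0$ far away and extend it to such a field. Its flow brings $K\cap F_0$ into $\Int\cM$, hence also the part of $K$ over a small open disc. Cover the remaining annulus by finitely many closed discs near which the pair $(f^{-1}(D^*),\cM)$ is trivial. Over each of them use a cut-off of the product extension of some $X_t$, adapted to the current image of $K$. The composition of these flows proves the claim.

Pulling back $\cM$ by such diffeomorphisms, we exhaust $f^{-1}(D')$ by strictly nested compact subbundles with boundary. Lift the coordinate vector fields of $D'$ to fields tangent to all their boundaries. The trajectories stay in compact sets, so the flows trivialize $f$ over $\Int D'$.
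\end{proof}

\section{A cusp at infinity along an orbit}\label{s:cusp}

\begin{definition}
Let $\bC^*$ act diagonally on $\bC^N$ with integer weights $w_i$, and let $h\neq0$ be an invariant polynomial. We call $W=\{h\ne0\}$ an \emph{invariant complement}. Its \emph{orbit class} $\gamma_W\in\pi_1(W)$ is the central element given by an orbit of the unit circle.
\end{definition}

\begin{proposition}\label{p:cusp}
For every invariant complement $W$ there is a polynomial $f:\bC^4\to\bC$, with regular value $0$, such that $0$ is typical if and only if the order of $\gamma_W$ is finite and prime to $6$.
\end{proposition}

We shall use the following case of the Lefschetz theorem with large fibres \cite[Part II, \S1.1]{GM}.

\smallskip\noindent
(L) \emph{Let $X$ be a smooth connected variety and $\psi:X\to\bP^M$ a morphism whose fibres all have codimension $\ge3$. For a general hyperplane $H$, the set $\psi^{-1}(H)$ is connected and $\pi_1(\psi^{-1}H)\to\pi_1(X)$ is an isomorphism.}

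\subsection{The polynomial}\label{ss:poly}

Let $\bC^*$ act on the coordinates $(a,b,x,y)$ of $\bC^4$ with weights $(6,-6,3,-2)$. The invariants are generated by
\[ z=(z_1,z_2,z_3,z_4)=(ab,\ bx^2,\ ay^3,\ x^2y^3). \]
The quotient is the cone $Q=\{z_1z_4=z_2z_3\}$, and the fibres over $Q\m\{0\}$ are orbits. Put
\[ v=ab-1,\quad g_0=ab-x^2y^3,\quad \Omega_0=\{vg_0\ne0\}\subset\bC^4,\quad z^0=(1,0,0,0). \]
Let $s$ denote a loop $(e^{i\theta}a,e^{-i\theta}b,0,0)$, $0\le\theta\le2\pi$. It is null-homotopic in $\Omega_0$: take $a=b$ with $ab=1/2$, and then let $a=b$ tend to $0$ inside $\{g_0=1/2\}$.

Let $\phi_i$ be a general linear combination of the monomials of weight $6w_i$ and of degree below some large bound. Put $\phi=(\phi_1,\dots,\phi_N)$,
\[ g=g_0\cdot(h\circ\phi),\qquad \Omega=\{vg\ne0\}. \]
Then $g$ is invariant and $g(z^0)\ne0$. The graph of $\phi_{|\Omega}$ is cut out of $\Omega_0\times W$ by the $N$ successive equations $u_i=\phi_i$, where $u_i$ are the coordinates of $\bC^N$. The $i$-th equation is a general hyperplane section for the morphism given by $u_i$ and the monomials. These monomials have no common zero on $\Omega_0$ and their ratios determine $z$, so (L) applies at each step. We get
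\begin{equation}\label{e:pi1}
\pi_1(\Omega)\xrightarrow{\ \sim\ }\pi_1(\Omega_0)\times\pi_1(W),\qquad s\mapsto(1,\gamma_W).
\end{equation}

Let $k(z)$ be a general polynomial of degree $\le2$ subject to $(gk)(z^0)=1$. Define
\[ P=1-gk,\qquad f(a,b,x',y')=P(a,\,b,\,1+vx',\,1+vy'). \]
Where $v=0$ the substitution gives $x=y=1$, so $g_0=0$ and $f=1$. Where $v\ne0$ it is invertible. Hence, for $t\ne1$, we may identify
\[ F_t=\{P=t,\ v\ne0\}\subset\Omega . \]

The functions $1$ and $gz^\alpha$, $|\alpha|\le2$, embed $Q^\circ=Q\cap\{g\ne0\}$ in a projective space. Let $\bar Q$ be the closure. The equation $P=t$ defines a hyperplane $H_t$, and $H_0$ is a general hyperplane through $z^0$. The hyperplanes through $z^0$ separate the other points of $Q^\circ$, and $z^0$ is not in the image of $\Omega$. So Bertini's theorem and (L) give:
\begin{enumerate}
\item[(G1)] $0$ is a regular value, $F_0$ is connected, and $\pi_1(F_0)\to\pi_1(\Omega)$ is an isomorphism.
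\end{enumerate}
Choose a Whitney stratification of $\bar Q$ compatible with $Q^\circ$ and with the images of $\{v=0\}$, $\{x=0\}$, $\{y=0\}$. Near $z^0$ we take the coordinate strata of the local coordinates $(v,z_2,z_3)$. Again by genericity:
\begin{enumerate}
\item[(G2)] $H_0$ is transversal to all strata except $\{z^0\}$, and none of the three partial derivatives of $P$ at $z^0$ vanishes.
\end{enumerate}

\subsection{The local model}

Near $z^0$ we can write $P=V+X+Z$, where $V,X,Z$ are $v,z_2,z_3$ multiplied by units. They are local coordinates. Let $\cN\subset\bC^4$ be the preimage of the small neighbourhood $\{|X|^2+|Z|^2\le\varepsilon^2,\ |P|\le\varepsilon'\}$ of $z^0$, where $\varepsilon'\ll\varepsilon$.

The slice $\{a=1\}$ is preserved by the group $\mu_6$ of sixth roots of unity. On it $X=\xi^2$ and $Z=\zeta^3$, where $\xi,\zeta$ are $x,y$ multiplied by invariant units. A generator of $\mu_6$ acts by $m(\xi,\zeta)=(-\xi,e^{2\pi i/3}\zeta)$. With $q=\xi^2+\zeta^3$ we obtain
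\begin{equation}\label{e:model}
F_t\cap\cN=\bC^*\times_{\mu_6}A_t,\qquad A_t=\{|\xi|^4+|\zeta|^6\le\varepsilon^2,\ q\ne t\}.
\end{equation}

\begin{lemma}\label{l:local}
For small $t\ne0$, the group $\pi_1(A_t)$ is infinite cyclic, generated by a meridian $\mu\subset\partial A_t$. Let $\tilde A$ be the universal cover, and lift $m$ so that it preserves $\log(q-t)$. Then $H_*(\tilde A,\partial\tilde A)\ne0$, and $1-m^r$ acts bijectively on this group if and only if $r$ is prime to $6$.
\end{lemma}

\begin{proof}
The Milnor fibre $\Phi=\{q=1\}$ has $H_1(\Phi)=\bZ[m]/(m^2-m+1)$. In this ring $1-m^r$ is a unit exactly when $r$ is prime to $6$. All the identifications below are $m$-equivariant.

We have $\partial A_t\cong\partial A_0\simeq\{q\ne0\}$, whence $\partial\tilde A\simeq\Phi$. Also $A_t\simeq\{q\ne t\}$. Cover $\bC$ by two half-planes overlapping in a strip which separates $0$ from $t$. The preimage under $q$ of the half-plane containing $0$ is contractible, by weighted homogeneity. Over the other one, $q$ is a trivial bundle. So $A_t$ has the homotopy type of $\Phi\times S^1$ with one copy of $\Phi$ coned off, and $\tilde A$ that of $\Phi\times\bR$ with each $\Phi\times\{j\}$, $j\in\bZ$, coned off. The relative homology is therefore concentrated in degree $2$, where it is an extension of $H_1(\Phi)$ by a direct sum of copies of $H_1(\Phi)$.
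\end{proof}

\subsection{Proof of Proposition \ref{p:cusp}}\label{ss:proofcusp}

Put $F'_t=F_t\m\Int\cN$. By (G2) and Thom's first isotopy lemma, the sections $\bar Q\cap H_t$, with the neighbourhood of $z^0$ removed, form a trivial stratified family for small $t$. The trivialization lifts to the principal $\bC^*$-bundle over $Q^\circ$ with coordinates $(a,b,x^2,y^3)$. It preserves the zero sets of $x^2$ and $y^3$, so it lifts further by continuing the roots $x$ and $y$. Thus the $F'_t$ form a topologically trivial family.

Since $A_0$ is a weighted cone without its vertex, $F'_0$ is a deformation retract of $F_0$. Consider the two maps $M_0\cong M_t\subset F_t$ and $M_0\subset F_0\to F'_0\cong F'_t\subset F_t$. They depend continuously on $t$ and are homotopic for $t=0$. As $M_0$ is compact and $f$ is a submersion, they are homotopic for small $t$. By Proposition \ref{p:crit}, \emph{$0$ is typical if and only if $F'_t\subset F_t$ is a homotopy equivalence for small $t\neq0$.}

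The map $\pi_1(F'_t)\to\pi_1(F_t)$ is onto, by Lemma \ref{l:local} and van Kampen's theorem. Its composition with $\pi_1(F_t)\to\pi_1(\Omega)$ is bijective by (G1). So these three groups coincide. By Whitehead's theorem and excision, it remains to see when the preimage of the pair $(F_t\cap\cN,F_t\cap\partial\cN)$ in the universal cover of $F_t$ has zero relative homology.

By \eqref{e:model}, this pair is homotopy equivalent to the mapping torus of $m$ on $(A_t,\partial A_t)$. Its group $\bZ^2$ is generated by $\mu$ and by the loop through $\xi=\zeta=0$, which is $s^{\pm1}$. The function $v$ has winding number $1$ on $\mu$ and $0$ on $s$. So the image of $\bZ^2$ in $\pi_1(\Omega)$ is $\bZ\times\langle s\rangle$.

If $s$ has infinite order, the preimage consists of copies of $(\tilde A,\partial\tilde A)\times\bR$, whose homology is not zero. If $s$ has finite order $r$, it consists of copies of the mapping torus of $m^r$ on $(\tilde A,\partial\tilde A)$. By the Wang sequence and Lemma \ref{l:local}, its homology vanishes if and only if $r$ is prime to $6$. Finally, $s$ and $\gamma_W$ have the same order by \eqref{e:pi1}. \qed

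\section{Line arrangements in the ball}\label{s:arr}

Let $\bB\subset\bC^2$ be the open unit ball. A \emph{line} is a non-empty intersection of $\bB$ with a complex affine line. An \emph{arrangement} $\cA$ is a finite set of lines with disjoint boundary circles; we also write $\cA$ for their union. Let $p_1,\dots,p_m$ be the crossing points and $\cA_j$ the set of lines through $p_j$. The \emph{Hopf loop} $\eta_j$ bounds a small disc centred at $p_j$ in a general line through $p_j$.

\begin{definition}
For a connected space $X$ with distinguished loops $\eta_j$, let $\hat\pi(X)$ be the quotient of $\pi_1(X)$ obtained by making them central. For $c\in\bZ^m$ put $\eta^c=\prod\eta_j^{c_j}\in\hat\pi(X)$. We call $c$ a \emph{cycle} of $\cA$ if $\sum_{p_j\in\ell}c_j=0$ for every $\ell\in\cA$.
\end{definition}

\begin{proposition}\label{p:arr}
For every finitely presented group $\Gamma$ there are an arrangement $\cA$ and a presentation $\Gamma=\langle\mu_\ell,\ \ell\in\cA\mid r_1,\dots,r_m\rangle$, where $r_j$ is the product of the $\mu_\ell$, $\ell\in\cA_j$, in some order, such that
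\[ \hat\pi(\bB\m\cA)\cong\hat\Gamma,\qquad\eta_j\mapsto r_j . \]
In particular, every class in $H_2(\Gamma;\bZ)$ equals $\eta^c$ for some cycle $c$.
\end{proposition}

\begin{proof}
A line not through $0$ has the form $\ell(e,r)=\{\langle z,e\rangle=\cos r\}$, with $e\in S^3$ and $0<r<\pi/2$. Its \emph{shadow}, the radial projection of its closure to $S^3$, is a closed $2$-disc in the spherical cap of centre $e$ and radius $r$. If $\alpha=\langle e',e\rangle$ and $|\alpha|<1$, then $\ell(e,r)$ and $\ell(e',r')$ cross in $\bB$ exactly when
\begin{equation}\label{e:cross}
\cos^2r+\cos^2r'-2\cos r\cos r'\,{\rm Re}\,\alpha<1-|\alpha|^2 .
\end{equation}
Start from a presentation of $\Gamma$ whose relators are words of length three in the generators and their inverses.

\smallskip\noindent\emph{Step 1: generators and relators.} For each generator take one line. For each relator take a unitary image of the triple
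\[ z_2=\kappa\omega^k(\beta-z_1),\qquad k=0,1,2,\quad\omega=e^{2\pi i/3}, \]
with $\beta<1$ close to $1$ and $\kappa>0$ large. Place these pieces so that their shadows lie in disjoint small caps.

On the $k$-th line of a triple, mark the boundary point $\xi_k$ with $z_1$ real and less than $\beta$. The function $z_2/(\beta-z_1)$ maps the radius to $\xi_k$ monotonically onto $[0,\kappa\omega^k]$. So $\xi_k$ is not in the shadows of the other two lines. Moreover, the meridians reached along these three radii form a standard system: for a suitable ordering, the group of the triple is
\[ \langle\mu_0,\mu_1,\mu_2\mid\mu_0\mu_1\mu_2\text{ is central}\rangle , \]
and $\mu_0\mu_1\mu_2$ is the Hopf loop. Assign the three letters of the relator to the lines in this order. The three shadows meet pairwise in arcs and have one common point. Their union is thus contractible and does not separate $S^3$.

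\smallskip\noindent\emph{Step 2: wires.} Join each marked point to a boundary point of the line of the corresponding generator. We use disjoint smooth embedded Legendrian arcs in $S^3$ whose interiors avoid all the shadows. Near an endpoint $\xi\in\partial\ell(e,r_0)$, we require the arc to prolong the geodesic from $e$ to $\xi$, which is Legendrian. Such arcs exist by Legendrian approximation \cite[\S3.3]{Ge}.

Divide an arc into $n$ equal parts of length $\delta$ by points $e_0,\dots,e_n$, and add the lines $\ell_i=\ell(e_i,r)$ with $r=2\delta/3$. Since the arc is Legendrian, $\langle e_{i+1},e_i\rangle=1-\delta^2/2+O(\delta^3)$. So, for consecutive lines, \eqref{e:cross} reads $1-r^2+\delta^2/4+O(\delta^3)<1$. For an end line of the wire and $\ell(e,r_0)$, it reads $2\cos^2r_0<1+\cos r$. Both hold when $n$ is large. For large $n$ there are no other new intersections of shadows. Indeed, non-consecutive caps are disjoint because $2r<2\delta$, and near an endpoint only the end cap meets the cap of $\ell(e,r_0)$ because $r<\delta$.

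The relation $r_j=1$ at a double point says that two generators are mutually inverse. We choose the parity of each $n$ according to the sign of the letter. Then $\langle\mu_\ell\mid r_j\rangle\cong\Gamma$.

\smallskip\noindent\emph{Step 3: the group.} Let $P_j$ be the union of the closed radii meeting the closures of two lines of $\cA_j$. At a double point, $P_j$ is a convex sector in the real plane where both linear forms are real. The two lines cut this plane in crossing chords. Hence $P_j$ meets each of them in a slit going from the boundary to an interior point.

The $P_j$ are disjoint away from $0$. For a triple point, the convex hull of $P_j$ meets $S^3$ only in $P_j\cap S^3$, so it stays away from the arcs. Thus, if the wires are fine enough, the $P_j$ have convex open neighbourhoods $O_j$ in $\bB$ such that $O_j$ meets only the lines of $\cA_j$, and $O_i\cap O_j$ meets no line for $i\ne j$. Every radius outside the $P_j$ has a convex neighbourhood which meets at most one line, and meets it outside $\bigcup P_j$.

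All these convex sets contain $0$, and their intersections remain connected after removing $\cA$. By van Kampen's theorem, $\pi_1(\bB\m\cA)$ is obtained as follows. Take the free product of the local groups $\pi_1(O_j\m\cA)=\pi_1(\bB\m\cA_j)$. Add one generator for each component $V$ of each $\ell\m\bigcup P_j$, namely the meridian reached along a radius. Identify it with the same meridian in the $j$-th local group whenever $V$ meets $O_j$.

The slits do not disconnect, so a line with only double points has one component. On a line of a triple, only the component adjacent to $\xi_k$ meets a second set $O_j$, and the other components add nothing. We obtain
\[ \pi_1(\bB\m\cA)=\langle\mu_\ell\mid[\mu_\ell,r_j]=1\text{ for }\ell\in\cA_j\rangle,\qquad\eta_j=r_j , \]
which gives the isomorphism. Finally, $\prod r_j^{c_j}\in[E,E]$ exactly when $c$ is a cycle.
\end{proof}

\section{From arrangements to invariant hypersurfaces}\label{s:hyp}

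\subsection{Ball quotients}

Consider the Hermitian form $|z_1|^2+|z_2|^2-\sqrt2\,|z_0|^2$ over the integers of $\bQ(\sqrt2,i)$. After rescaling, its negative lines form $\bB$. For $\nu\ge3$, let $\Lambda=\Lambda(\nu)$ be the principal congruence subgroup of level $\nu$ of its special unitary group. It is torsion free, and it is cocompact because the conjugate form is definite \cite{BH}. So $Y=\Lambda\backslash\bB$ is a smooth projective surface with ample canonical bundle.

A line is \emph{rational} if it is orthogonal to an integral vector. In Proposition \ref{p:arr} each line contains at most one triple point. A small perturbation therefore makes all lines rational without changing the topology. From now on $\cA$ is any rational arrangement.

Let $\pr_\ell:\bB\to\ell$ be the hyperbolic orthogonal projection. It is $(z_1,z_2)\mapsto z_1$ when $\ell=\{z_2=0\}$. As a closed disc $K_\ell\subset\ell$ grows, the set $U_\ell=\pr_\ell^{-1}(\ell\m K_\ell)$ shrinks to $\partial\ell$. Fix the discs $K_\ell$, $\ell\in\cA$, so that the $U_\ell$ are disjoint and $U_\ell$ meets no other line of $\cA$. Fix a closed ball $\bB_0\subset\bB$, centred at $0$, containing all $K_\ell$ and $p_j$ in its interior. For all $\nu$ beyond a computable bound $\nu_0$, and all $\lambda\in\Lambda\m\{1\}$ and $\ell\in\cA$, we have
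\begin{equation}\label{e:deep}
\lambda\bB_0\cap\bB_0=\emptyset,\qquad\text{and}\qquad\lambda\ell\cap\bB_0\ne\emptyset\ \Rightarrow\ \lambda\ell=\ell .
\end{equation}
Indeed, the integral matrices, and the integral vectors of given norm, for which these intersections are non-empty are explicitly bounded at all archimedean places. A deep congruence leaves only the trivial ones.

By \eqref{e:deep}, $\bB_0$ embeds in $Y$. The family $\Lambda\cA$ is locally finite by the same bounds, so its image is a closed curve $C\subset Y$, and $C\cap\bB_0=\cA\cap\bB_0$. Put $G_\Lambda=\hat\pi(Y\m C)$, the distinguished loops being $\eta_1,\dots,\eta_m$. Since $\bB_0\m\cA\simeq\bB\m\cA$, we have a homomorphism $\hat\pi(\bB\m\cA)\to G_\Lambda$.

\begin{lemma}\label{l:tree}
For $\nu\ge\nu_0$, this homomorphism is injective on $\langle\eta_1,\dots,\eta_m\rangle$.
\end{lemma}

\begin{proof}
Let $\Lambda_\ell$ be the stabilizer of $\ell\in\cA$, and let $M$ be the group generated by these stabilizers. The discs $\lambda K_\ell$, $\lambda\in\Lambda_\ell$, are disjoint. So $\lambda(\bB\m U_\ell)=\pr_\ell^{-1}(\lambda K_\ell)\subset U_\ell$ for $\lambda\in\Lambda_\ell\m\{1\}$. For a reduced word with letters $\lambda_i\in\Lambda_{\ell_i}\m\{1\}$, induction gives
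\begin{equation}\label{e:ping}
\lambda_1\cdots\lambda_k\,\ell'\subset\pr_{\ell_1}^{-1}(\lambda_1K_{\ell_1})\qquad\text{for }\ell'\in\cA\m\{\ell_k\}.
\end{equation}
In particular, $M$ is the free product of the $\Lambda_\ell$.

\smallskip\noindent\emph{Claim.} Let $S\subset M$ be a finite set of reduced words which contains all their initial segments. Then there is a homomorphism $\theta:\pi_1(\bB\m S\cA)\to\hat\pi(\bB\m\cA)$ which, for all $\sigma\in S$, sends the meridians of $\sigma\ell$ to meridians of $\ell$, and the Hopf loops at $\sigma p_j$ to $\eta_j$.

\smallskip
This is clear for $S=\{1\}$. Otherwise take $\sigma\in S$ of maximal length, with last letter in $\Lambda_\ell$, and translate by $\sigma^{-1}$. The arrangement becomes $\cA\cup\cA'$, where $\cA'=\sigma^{-1}(S\m\{\sigma\})\cA$ contains $\ell$. Every word of $\sigma^{-1}(S\m\{\sigma\})$ begins with a letter of $\Lambda_\ell\m\{1\}$. By \eqref{e:ping}, the lines of $\cA'$ other than $\ell$ project into finitely many discs $\lambda K_\ell$ with $\lambda\ne1$. The lines of $\cA$ other than $\ell$ project into $K_\ell$.

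Choose a properly embedded arc in $\ell$ which separates $K_\ell$ from these discs. Its preimage under the disc bundle $\pr_\ell$ cuts $\bB\m(\cA\cup\cA')$ into two parts. They are deformation retracts of $\bB\m\cA$ and of $\bB\m\cA'$, and their intersection retracts onto a meridian of $\ell$. So the fundamental group is an amalgam over this meridian. After a conjugation, the homomorphism given by induction for $\cA'$ agrees on it with the natural one for $\cA$. Conjugation fixes the central elements $\eta_j$, so the claim follows.

Now suppose that $\eta^c=1$ in $G_\Lambda$. Then $\prod\eta_j^{c_j}$ is, in $\pi_1(Y\m C)$, a product of conjugates of commutators $[g,\eta_j]^{\pm1}$. Lifting to $\bB\m\Lambda\cA$, we get an identity
\[ \prod_i(\text{a Hopf loop at }\lambda_ip_{j_i})^{\epsilon_i}=1,\qquad\text{with }\sum_{j_i=j}\epsilon_i=c_j . \]
If $\lambda_i\notin M$, then no line of $M\cA$ passes through $\lambda_ip_{j_i}$, by \eqref{e:deep}. Choose $S$ containing all those $\lambda_i$ which lie in $M$, and apply $\theta$. We get $\prod_{\lambda_i\in M}\eta_{j_i}^{\epsilon_i}=1$. By translation, the same holds for each coset $\lambda M$. The product over all cosets gives $\eta^c=1$ in $\hat\pi(\bB\m\cA)$.
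\end{proof}

\subsection{Moving one point of a complete intersection}

We next replace $Y$ by a vector space of pairs of sections. The difficulty is to move one common zero through $\bB_0$ while keeping the others away from $C$.

\begin{lemma}\label{l:move}
For large $\nu$ there are very ample line bundles $L_1,L_2$ on $Y$, whose sections take arbitrary values at $p_1,\dots,p_m$, and a continuous map
\[ \bB_0\to T:=H^0(L_1)\oplus H^0(L_2),\qquad x\mapsto\sigma^x, \]
such that all zeros of the pair $\sigma^x$ are simple, $x$ is one of them, and no other lies on $C$.
\end{lemma}

\begin{proof}
The bundle $L=K_Y^{5}$ is very ample \cite{Bo}. For a polynomial $\varphi$ on $\bB$, the Poincar\'e series $\sum_{\lambda\in\Lambda}(\varphi\circ\lambda)\,{\rm Jac}(\lambda)^5$ is a section of $L$. It tends to $\varphi$ locally uniformly as $\nu\to\infty$, because $\sum|{\rm Jac}(\lambda)|^5$ converges locally uniformly over the full lattice. Taking Lagrange polynomials, we see that the sections of $L$ and of its powers take arbitrary values at the $p_j$.

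Now take $\varphi=1,z_1,z_2$ and perturb the resulting sections slightly, so that they have no common zero. We get a finite morphism $\pi=[\tau_0:\tau_1:\tau_2]:Y\to\bP^2$ which maps a neighbourhood $U$ of $\bB_0$ biholomorphically onto an open ball. Fix an open ball $\bB'$ with $\bB_0\subset\bB'\Subset U$. Choose $o\in\pi(U)$ outside $\pi(C)$ and the branch curve, and so close to the boundary that some projective line through $o$ misses the closure of $\pi(\bB')$. After a linear change of the $\tau_i$, this line is $\tau_0=0$ and $o=[0:1:0]$.

On the affine surface $Y^a=\{\tau_0\ne0\}$ put $u=\tau_1/\tau_0$ and $w=\tau_2/\tau_0$. Choose $R$ such that $|u|<R-1$ on $\bB'$, and such that the points with $w\in w(\bB_0)$ and $|u|\ge R-1$ are unramified for $\pi$ and lie off $C$. This is possible because their images are close to $o$.

In the Stein manifold $\cX=\{(x,y)\in\bB'\times Y^a\mid w(x)=w(y)\}$, the diagonal $\Delta$ is a smooth divisor. It bounds the closed real hypersurface
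\[ \{(x,y)\mid y\in U,\ \pi(y)\in[\pi(x),o)\}\cong\bB'\times[0,1), \]
where the segments are taken in the ball $\pi(U)$. So its class in $H^2(\cX;\bZ)$ vanishes. By Oka's theorem, $\Delta$ is the divisor of a holomorphic function $\chi$.

By Cartan's extension theorem and Taylor expansion, we can approximate $\chi$ near the compact set $\{x\in\bB_0,\ |u(y)|\le R+1\}$ by a regular function $\chi'$ on $\bC^2\times Y^a$. Subtracting $\chi'(x,x)$, we may assume that $\chi'$ vanishes on $\Delta$. Then $\chi'/\chi$ is close to $1$ on this compact set. For large $k$ put
\[ \chi_k(x,y)=\chi'(x,y)-\frac{u(y)^k-u(x)^k}{R^k}. \]
Fix $x\in\bB_0$ and consider the zeros of $\chi_k(x,\cdot)$ on the curve $w=w(x)$. The following estimates are uniform in $x$.
\begin{itemize}
\item Where $|u|\le R-1$, the quotient $\chi_k/\chi$ is close to $1$. The only zero is $x$, and it is simple.
\item Where $R-1\le|u|\le R+1$, the function $u$ is a local coordinate on the curve and $\chi'$ is bounded away from $0$. At a zero, $(u/R)^k$ is then bounded away from $0$, so $|\partial\chi_k/\partial u|$ grows like $k$. These zeros are simple and lie off $C$.
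\item Where $|u|\ge R+1$ there are no zeros, since $\chi'$ has fixed polynomial growth.
\end{itemize}
Take $L_1=L$, $L_2=L^k$ and $\sigma^x=(\tau_2-w(x)\tau_0,\ \tau_0^k\chi_k(x,\cdot))$. On $\{\tau_0=0\}$ this pair equals $(\tau_2,-\tau_1^k/R^k)$, so it has no zeros there.
\end{proof}

\subsection{The invariant complement}

Let $Z\subset G_\Lambda$ be the central subgroup generated by the $\eta_j$. Denote by $G_{\Lambda,d}$ the quotient of the wreath product $G_\Lambda^d\rtimes S_d$ by $\{(g_i)\in Z^d\mid\prod g_i=1\}$. This group is finitely presented and contains $Z$ as a central subgroup.

We write $(G,g)\to(G',g')$ if some homomorphism $G\to G'$ sends $g$ to $g'$.

\begin{proposition}\label{p:W}
For every cycle $c$ of $\cA$ there are an invariant complement $W$, a level $\nu\ge\nu_0$ and an integer $d$ such that
\begin{equation}\label{e:sandwich}
(\hat\pi(\bB\m\cA),\eta^c)\to(\pi_1(W),\gamma_W)\to(G_{\Lambda,d},\eta^c).
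\end{equation}
Whenever \eqref{e:sandwich} holds with $\nu\ge\nu_0$, the three elements have the same order.
\end{proposition}

\begin{proof}
The last assertion follows from Lemma \ref{l:tree}.

Take $T$ as in Lemma \ref{l:move}. The set $I=\{(\sigma,y)\in T\times Y\mid\sigma(y)=0\}$ is a vector bundle over $Y$. The map $I\to T$ is proper and generically finite, of degree $d=L_1\cdot L_2>1$. The pairs with a zero on $C$ form a hypersurface in $T$. The pairs with a non-simple zero form a closed set, which is irreducible by very ampleness. It is also a hypersurface: otherwise its complement would be simply connected, although $I$ gives a connected cover of it of degree $d$. Let $\delta$ be a reduced equation of the union of these hypersurfaces, and put $T^\circ=\{\delta\ne0\}$.

The values $\alpha_j=\sigma_1(p_j)$ and $\beta_j=\sigma_2(p_j)$ are part of a linear coordinate system on $T$. Put $T_j=\{\alpha_j=\beta_j=0\}$. A pair $\sigma$ near $\sigma^{p_j}$ has one zero $y(\sigma)$ near $p_j$, and its other zeros stay in small balls off $C$. The map $\sigma\mapsto y(\sigma)$ is a submersion, and locally $\{\delta=0\}=y^{-1}(C)$ and $T_j=y^{-1}(p_j)$. Hence $\delta$ vanishes to order $n_j=\#\cA_j$ along $T_j$. Moreover, the boundary of a small general complex disc centred on $T_j$ corresponds to the Hopf loop at $p_j$. We denote it by $\eta_j$ too.

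The map $x\mapsto\sigma^x$ sends $\bB_0\m\cA$ to $T^\circ$, and $y(\sigma^x)=x$ near $p_j$. Following the $d$ zeros along loops gives a homomorphism $\pi_1(T^\circ)\to\pi_1(Y\m C)^d\rtimes S_d$, which sends $\eta_j$ to a conjugate of $(\eta_j,1,\dots,1)$. We thus have homomorphisms
\[ \hat\pi(\bB\m\cA)\to\hat\pi(T^\circ)\to G_{\Lambda,d} \]
preserving each $\eta_j$. It remains to identify $(\hat\pi(T^\circ),\eta^c)$ with some $(\pi_1(W),\gamma_W)$.

Substitute $\alpha_j=e_ja_j$ and $\beta_j=e_jb_j$, and keep the other coordinates of $T$. In these $N=\dim T+m$ variables,
\[ h=\delta\Big/\prod_je_j^{n_j} \]
is a polynomial not divisible by any $e_j$. Give $(e_j,a_j,b_j)$ the weights $(-c_j,c_j,c_j)$, and the other coordinates weight $0$. The weight of $h$ is
\[ \sum_jc_jn_j=\sum_{\ell\in\cA}\ \sum_{p_j\in\ell}c_j=0, \]
so $W=\{h\ne0\}$ is an invariant complement.

We have $W\cap\{\prod e_j\ne0\}=T^\circ\times(\bC^*)^m$. Let $\epsilon_j$ be the loop of the $j$-th factor $\bC^*$. A meridian of the irreducible divisor $\{e_j=0\}$ is $\eta_j\epsilon_j$. Killing these meridians gives $\pi_1(W)=\hat\pi(T^\circ)$, with $\epsilon_j=\eta_j^{-1}$. The orbit class is $\prod\epsilon_j^{-c_j}=\eta^c$.
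\end{proof}

\section{Proof of Theorem \ref{t:main} and of its corollaries}

\subsection{Proof of Theorem \ref{t:main}}

Propositions \ref{p:arr}, \ref{p:W} and \ref{p:cusp} give a polynomial with the required property. By Proposition \ref{p:crit}, the two notions of triviality agree for it. To make the construction effective, we replace each stage by an exhaustive search for data which can be verified.

For semi-algebraic sets and maps defined over the real algebraic numbers, triangulation computes presentations of fundamental groups, words for given loops, and induced homomorphisms \cite[Ch.~5]{BPR}. For finitely presented groups, the relation $(G,g)\to(G',g')$ is semi-decidable, and so is the bijectivity of a given homomorphism. In each step below the candidates are tested in parallel.

\smallskip\noindent\emph{Step 1.} Search for a rational arrangement $\cA$ and a cycle $c$ with
\[ (\hat\Gamma,\gamma)\to(\hat\pi(\bB\m\cA),\eta^c)\to(\hat\Gamma,\gamma). \]
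The groups $\hat\Gamma$ of two presentations of $\Gamma$ map to each other compatibly with Hopf's formula. So the search stops, by Proposition \ref{p:arr}.

\smallskip\noindent\emph{Step 2.} Compute $\nu_0$. For each $\nu\ge\nu_0$ and each $d$ one can compute a presentation of $G_{\Lambda,d}$. Indeed, fix once and for all a compact ball whose translates under the full lattice cover $\bB$, and a finite generating set of this lattice. From these one finds finitely many small balls covering $Y$. The gluing maps between them, and the lines of $\Lambda\cA$ which meet them, can be listed. This describes $(Y,C)$ semi-algebraically.

Now search for an invariant complement $W=\{h\ne0\}$ with algebraic coefficients, and for $\nu\ge\nu_0$ and $d$, such that \eqref{e:sandwich} holds. Proposition \ref{p:W} provides such an $h$ with complex coefficients. Apply Hardt's triviality theorem to the family of all invariant polynomials with the same weights and at most the same degree. The connected pieces of the resulting partition are defined over the real algebraic numbers, so each contains an algebraic point. The pair $(\pi_1(W),\gamma_W)$ is constant on each piece. Hence the search stops, and $\gamma_W$ has the same order as $\gamma$.

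\smallskip\noindent\emph{Step 3.} Search for $\phi$ and $k$ as in \S\ref{ss:poly}, with algebraic coefficients, and for a Whitney stratification, satisfying \eqref{e:pi1}, (G1) and (G2). These conditions are semi-decidable. They hold for general choices, and they are all that \S\ref{ss:proofcusp} uses. Output the corresponding $f$. \qed

\subsection{Proof of Corollary \ref{c:undec}}

Let $H$ be a finitely presented group, and let $w$ be a word which is either trivial or of infinite order in $H$. Put
\[ \Gamma_w=\langle H,x\mid[w,x]\rangle,\qquad\gamma_w=[w,x]\in H_2(\Gamma_w;\bZ). \]
If $w=1$ in $H$, then $[w,x]\in[E,N]$ and $\gamma_w=0$. Otherwise $\Gamma_w$ is an HNN extension over $\langle w\rangle\cong\bZ$. The Mayer--Vietoris boundary then sends $\gamma_w$ to a generator of $H_1(\langle w\rangle)$, so $\gamma_w$ has infinite order. Let $f_w$ be the polynomial given by Theorem \ref{t:main}. Then
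\[ 0\in B(f_w)\iff w\ne1 . \]
Take $H=H_0*\langle y\rangle$, where $H_0$ has unsolvable word problem (Novikov--Boone), and $w=[w_0,y]$ with $w_0$ a word in $H_0$. The words $w_0\ne1$ are not recursively enumerable. This proves the case $(n,p)=(4,1)$.

In general, use $(z,u,u')\mapsto(f_w(z),u)$ on $\bC^4\times\bC^{p-1}\times\bC^{n-p-3}$. This mapping is trivial near $0$ if $f_w$ is. Conversely, its triviality makes the inclusions $F_t\subset f_w^{-1}(D)$ homotopy equivalences for small $D$. That is all we used to prove (a)$\Rightarrow$(b) in Proposition \ref{p:crit}. \qed

\subsection{Proof of Corollary \ref{c:invisible}}

Let $H$ be Higman's group \cite{Hi}, which has no non-trivial finite quotient, and let $w$ be one of its standard generators. It has infinite order, so $0\in B(f_w)$.

In any finite quotient of $\hat\Gamma_w$, the element $w$ is trivial modulo the central image of $N$. So $w$ is central there, and $\gamma_w=[w,x]$ dies. By construction $(\hat\Gamma_w,\gamma_w)\to(\pi_1(F_t),s)$. Hence $s$ dies in every finite quotient of $\pi_1(F_t)$. Finitely generated linear groups are residually finite (Malcev), so $s$ also dies in every finite dimensional representation.

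We saw in \S\ref{ss:proofcusp} that $M_t\subset F_t$ is an isomorphism on $\pi_1$. Its relative homology, with any local coefficients, is that of $(F_t\cap\cN,F_t\cap\partial\cN)$. If $s$ acts trivially on the coefficients, this homology is computed from the chain complex of the mapping torus of $m$ on $(\tilde A,\partial\tilde A)$. This is a bounded complex of free $\bZ[\mu^{\pm1}]$-modules. It is acyclic by Lemma \ref{l:local} with $r=1$, hence contractible. So the relative homology vanishes for all the coefficients in the statement. \qed

\end{document}
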